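\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
   \newtheorem{thm}{Theorem}[section]
   \newtheorem{lemma}[thm]{Lemma}
   \newtheorem{prop}[thm]{Proposition}
   \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
   \newtheorem{dfn}[thm]{Definition}

\newcommand{\bd}{\partial}

\begin{document}
\title[Hopf plumbing along arbitrary links]{Hopf plumbing gives positive open book decompositions along arbitrary links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Ishikawa proved that every link in a Stein fillable $3$-manifold can be completed, by adding one knot, to the binding of a positive open book decomposition. We give a short proof. Starting from any open book decomposition, we draw the link in three of its pages and plumb one positive Hopf band along each of the resulting arcs. The link is then part of the binding. The same argument proves Ishikawa's conjecture on monodromies with negative Dehn twists.
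\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented $3$-manifold. An {\it open book decomposition} of $M$ is given by a compact, connected, oriented surface $S$ with non-empty boundary, a diffeomorphism $h$ of $S$ fixing $\bd S$ pointwise, and a quotient map
\[
   q:S\times[0,1]\to M
\]
which identifies $(x,1)$ with $(h(x),0)$ and collapses $\{y\}\times[0,1]$ to a point for each $y\in\bd S$. The surfaces $S_t:=q(S\times\{t\})$ are the {\it pages}, their common oriented boundary $B$ is the {\it binding}, and $h$ is the {\it monodromy}. The decomposition is {\it positive} if $h$ is isotopic, relative to $\bd S$, to a product of positive Dehn twists.

J.R.~Stallings~\cite{stallings} showed that any link in $S^3$ becomes a binding after a suitable knot is added to it. One may ask for the monodromy to be positive as well. By a theorem of A.~Loi and R.~Piergallini~\cite{lp}, the manifolds that have a positive open book decomposition at all are the {\it Stein fillable} ones, that is, the oriented boundaries of compact Stein surfaces. After special cases had been treated in~\cite{gi,i}, M.~Ishikawa proved that in these manifolds the link can always be prescribed.

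\begin{thm}[\cite{ishikawa}]\label{mainthm}
For every link $L$ in a Stein fillable $3$-manifold $M$, there is a knot $L'\subset M\setminus L$ such that $L\cup L'$ is the binding of a positive open book decomposition of $M$.
\end{thm}

The proof in~\cite{ishikawa} builds a Lefschetz fibration adapted to $L$. It represents $L$ by a divide, moves the Legendrian attaching circles of a Stein filling onto the fiber surface of a larger divide, and compares their framings, following the method of S.~Akbulut and B.~Ozbagci~\cite{ao}.

Later work in contact topology provides another route. A Legendrian link lies on a page of some supporting open book~\cite[Corollary~4.23]{etnyre}, and positive stabilizations then put its transverse push-off in the binding; see~\cite{bev} for knots and~\cite{chatterjee} for links. A supporting open book of a Stein fillable contact structure need not be positive~\cite{bev}. So, to obtain Theorem~\ref{mainthm}, one must also use Giroux's theorem on common stabilizations~\cite{giroux}, or repeat the construction of~\cite{ao} with $L$ added to the attaching link.

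In this paper we prove directly that {\it any} open book decomposition can be made to contain {\it any} link in its binding by plumbing positive Hopf bands (Proposition~\ref{prop}). That statement can also be extracted from the contact-geometric results above; our contribution is its elementary proof. We cut the link into arcs lying in pages, separated by short arcs of the binding. Along each arc in a page we attach a band having that arc as a side. If the highest arcs are treated first, every attachment is a Hopf plumbing, and at the end the link itself lies in the boundary. No divides, Legendrian curves or Lefschetz fibrations appear, and no framings have to be matched.

We quote two theorems. One is Stallings' theorem on plumbing. The other is that of Loi and Piergallini, which supplies a positive open book to start from, chosen with no reference to $L$.

The ingredients have predecessors. Arc presentations of links in $S^3$ were studied by P.~Cromwell~\cite{cromwell}, and presentations in three pages by I.~Dynnikov~\cite{dynnikov}. K.~Hayden~\cite{hayden} obtained arc presentations in arbitrary open books by means of Legendrian fronts. Our proof of Lemma~\ref{threepages} adapts the usual three-page argument in $S^3$ (see~\cite[\S3]{kk}). Plumbing successively along arcs of one fixed surface is L.~Rudolph's basket construction~\cite{rudolph}. The last step, which joins the superfluous binding components into a knot, is standard and also ends the proof in~\cite{ishikawa}.

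Section~2 puts Hopf plumbing in the form we need, and Section~3 places a link in three pages. Theorem~\ref{mainthm} is proved in Section~4. In Section~5 we deduce the conjecture stated at the end of~\cite{ishikawa}.

\section{Plumbing along arcs parallel to a page}

Links and surfaces may have corners, which are understood to be rounded. A {\it band} is an embedded rectangle, with two {\it long sides} and two {\it short sides}. A {\it positive Hopf band} in a $3$-ball is an unknotted annulus whose two boundary components, oriented as its boundary, have linking number $+1$.

\begin{thm}[\cite{stallings}, cf.~\cite{gabai,gg}]\label{plumbing}
Let $F\subset M$ be a page of an open book decomposition with monodromy $h$. Let $N\subset M$ be a $3$-ball such that $R:=N\cap F$ is a rectangle in $\bd N$ meeting $\bd F$ in two opposite sides. Let $b$ be a band which has these as its short sides and otherwise lies in the interior of $N$, and suppose that $R\cup b$ is a positive Hopf band in $N$. Then $F\cup b$ is a page of an open book decomposition of $M$. Its monodromy is conjugate to $h\tau$, where $h$ is extended over $b$ by the identity and $\tau$ is the positive Dehn twist along the core of $R\cup b$.
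\end{thm}

We say that $F\cup b$ is obtained from $F$ by a {\it positive Hopf plumbing}. It is oriented so as to agree with $F$.

\begin{dfn}
An arc $a\subset M$ is {\it parallel} to a page $F$ if there is an embedded disk $D$ with $\bd D=a\cup c$, where $c=D\cap F$ is a properly embedded arc in $F$ with the same endpoints as $a$. We call $D$ a {\it shadow} of $a$ on $F$.
\end{dfn}

\begin{lemma}\label{band}
Let $a$ be an arc from $p$ to $p'$ which is parallel to a page $F$. There is a band $b$, as close to $a$ as we wish, such that
\begin{itemize}
   \item[(i)] $F\cup b$ is obtained from $F$ by a positive Hopf plumbing;
   \item[(ii)] $a$ is a long side of $b$;
   \item[(iii)] the short sides of $b$ are arbitrarily short arcs of the oriented curve $\bd F$, one starting at $p$ and the other ending at $p'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be a shadow of $a$, and orient $c=D\cap F$ from $p$ to $p'$. Thicken $D=D\times\{0\}$ to a thin product $D\times[0,\varepsilon]$ which meets $F$ in a rectangle $R=c\times[0,\varepsilon]$ on the right of $c$. Since $c$ enters $F$ at $p$ and leaves it at $p'$, the right of $c$ is the forward direction of $\bd F$ at $p$ and the backward direction at $p'$. Hence the band $b=a\times[0,\varepsilon]$ satisfies (ii) and (iii).

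Enlarge $D\times[0,\varepsilon]$ slightly to a ball $N$ with $N\cap F=R\subset\bd N$ and with $b\setminus R$ in its interior. The annulus $R\cup b=\bd D\times[0,\varepsilon]$ is unknotted and untwisted in $N$. Give $b$ one full twist about its side $a$, near the middle of $a$, in the sense which makes $R\cup b$ a positive Hopf band. Now (i) holds too.
\end{proof}

\section{Links in three pages}

\begin{lemma}\label{threepages}
Fix an open book decomposition of $M$. Every oriented link $L\subset M$ can be isotoped so that each component is a cycle of arcs which are alternately
\begin{itemize}
   \item[(a)] arcs of the binding $B$, oriented in the same way as $B$;
   \item[(b)] properly embedded arcs in one of the pages $S_{1/4}$, $S_{1/2}$, $S_{3/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
The closed, connected surface $\Sigma:=S_{1/4}\cup S_{3/4}$ cuts $M$ into two handlebodies. By general position $L$ misses their spines, so it can be pushed into a product neighborhood $\Sigma\times[-1,1]$ of $\Sigma=\Sigma\times\{0\}$. We choose this neighborhood so that $B\times[0,1]\subset S_{1/2}$. Then $L$ is given by a link diagram on $\Sigma$.

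Mark a short arc of the upper strand through each crossing. Also mark one short arc on each component, away from the crossings. The marked arcs are pairwise disjoint and $\Sigma$ is connected, so some isotopy of $\Sigma$ carries all of them into $B$. Apply this isotopy to the diagram. Then perturb the unmarked part so that, apart from ending at the endpoints of the marked arcs, it meets $B$ only by crossing it transversely at finitely many points.

We recover the link from this diagram by leaving the unmarked part in $\Sigma$ and lifting the interior of each marked arc into $B\times(0,1]\subset S_{1/2}$. Now $L\cap B$ is a finite set, with at least two points on each component. It cuts $L$ into arcs of type~(b), and at each of its points $L$ passes from one of the three pages into a different one.

At each point $v\in L\cap B$, slide the initial point of the outgoing arc a little forward along $B$, keeping that arc in its page, and add to $L$ the arc of $B$ swept out. This is an isotopy of $L$ within a small disk about $v$ in the union of the two pages concerned. The added arcs are of type~(a).
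\end{proof}

\section{Proof of Theorem~\ref{mainthm}}

The hypothesis on $M$ enters only through the following theorem.

\begin{thm}[\cite{lp}, cf.~\cite{ao}]\label{lpthm}
Every Stein fillable $3$-manifold has a positive open book decomposition.
\end{thm}

The prescribed link is handled by the next proposition, which holds in every $M$.

\begin{prop}\label{prop}
Fix an open book decomposition of $M$ and an oriented link $L\subset M$. After an isotopy of $L$, finitely many positive Hopf plumbings turn the page $S_0$ into a page with oriented boundary $L\cup L'$, where $L'$ is a knot disjoint from $L$.
\end{prop}

\begin{proof}
Put $L$ in the position of Lemma~\ref{threepages}. Its arcs of type~(b) are pairwise disjoint. Write them as $a_i=q(c_i\times\{t_i\})$, $i=1,\dots,n$, where $c_i$ is a properly embedded arc in $S$, and number them so that $t_1\geq t_2\geq\dots\geq t_n$. The disk
\[
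   D_i:=q(c_i\times[0,t_i])
\]
is a shadow of $a_i$ on $S_0$. Moreover,
\begin{equation}\label{disjoint}
   D_i\cap a_j=\emptyset\quad\text{for } j<i.
\end{equation}
Indeed, $a_j$ lies in the page $S_{t_j}$, and $D_i$ meets that page in $a_i$ if $t_j=t_i$ and in $\bd a_i$ if $t_j>t_i$.

We construct pages $F_i=S_0\cup b_1\cup\dots\cup b_i$ by induction, starting with $F_0=S_0$, in such a way that each band $b_j$ misses $D_{j+1},\dots,D_n$. Suppose that $F_{i-1}$ has been constructed. Its bands miss $D_i$, so $D_i$ is still a shadow of $a_i$ on $F_{i-1}$. Let $b_i$ be the band that Lemma~\ref{band} gives for $a_i$ and $F_{i-1}$, with $a_i$ oriented as part of $L$. By~\eqref{disjoint}, we can take $b_i$ so close to $a_i$ that it misses the earlier bands and the disks $D_{i+1},\dots,D_n$.

Along $B$, the link $L$ arrives at the initial point of $a_i$ from behind and leaves the terminal point of $a_i$ forwards. By Lemma~\ref{band}(iii), the short sides of $b_i$ extend from these two points in the opposite directions, away from $L$. We take them so short that they meet $L$ only in $\bd a_i$. This completes the induction.

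The boundary $\bd F_n$ is obtained from $B$ by deleting the interiors of the short sides of the bands and adding the long sides. No point of $L$ is deleted, and every $a_i$ is added. Hence $L\subset\bd F_n$, and $L$ is a union of components of $\bd F_n$. The orientations agree because they agree on the arcs of type~(a). There is at least one further component: if $L$ is not empty, the second long side of $b_1$ does not lie in $L$.

Suppose that there are several further components. As the page is connected, two of them are joined by a properly embedded arc. Push the interior of this arc off the page and apply Lemma~\ref{band}. The new band merges these two boundary components into one and leaves the others, including those of $L$, untouched. Repeat until only one component $L'$ remains besides $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Orient $L$ arbitrarily, and apply Proposition~\ref{prop} to a positive open book decomposition given by Theorem~\ref{lpthm}. By Theorem~\ref{plumbing}, each plumbing adds one positive Dehn twist to the monodromy, so the resulting decomposition is positive. Its binding consists of a knot and a link isotopic to $L$. An ambient isotopy taking that link back to $L$ carries the decomposition to the required one.
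\end{proof}

\section{A conjecture of Ishikawa}

For $k\geq0$, let $\mathcal M_k$ consist of those $M$ that have an open book decomposition whose monodromy is a product of Dehn twists, at most $k$ of them negative. Put $\mathcal M_{-1}=\emptyset$. Since Proposition~\ref{prop} places no condition on the monodromy, it also settles Conjecture~6.1 of~\cite{ishikawa}.

\begin{cor}
Let $M\in\mathcal M_k\setminus\mathcal M_{k-1}$, and let $L$ be a link in $M$. Then there is a knot $L'\subset M\setminus L$ such that $L\cup L'$ is the binding of an open book decomposition whose monodromy is a product of Dehn twists, exactly $k$ of them negative.
\end{cor}

\begin{proof}
By hypothesis, some open book decomposition of $M$ has a monodromy factored with exactly $k$ negative twists. Apply Proposition~\ref{prop} to it, and undo the isotopy of $L$ as before. By Theorem~\ref{plumbing}, all the twists added are positive.
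\end{proof}

\begin{thebibliography}{99}

\bibitem{ao}
S.~Akbulut and B.~Ozbagci, {\it Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. {\bf 5} (2001), 319--334.

\bibitem{bev}
K.L.~Baker, J.B.~Etnyre and J.~Van Horn-Morris, {\it Cabling, contact structures and mapping class monoids}, J. Differential Geom. {\bf 90} (2012), 1--80.

\bibitem{chatterjee}
R.~Chatterjee, {\it Transverse links, open books and overtwisted manifolds}, arXiv:2108.07764.

\bibitem{cromwell}
P.R.~Cromwell, {\it Embedding knots and links in an open book I: Basic properties}, Topology Appl. {\bf 64} (1995), 37--58.

\bibitem{dynnikov}
I.A.~Dynnikov, {\it Three-page approach to knot theory. Encoding and local moves}, Funktsional. Anal. i Prilozhen. {\bf 33} (1999), no.~4, 25--37.

\bibitem{etnyre}
J.B.~Etnyre, {\it Lectures on open book decompositions and contact structures}, arXiv:math/0409402.

\bibitem{gabai}
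D.~Gabai, {\it The Murasugi sum is a natural geometric operation II}, Contemp. Math. {\bf 44} (1985), 93--100.

\bibitem{gi}
W.~Gibson and M.~Ishikawa, {\it Links of oriented divides and fibrations in link exteriors}, Osaka J. Math. {\bf 39} (2002), 681--703.

\bibitem{giroux}
E.~Giroux, {\it G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol.~II, 405--414.

\bibitem{gg}
E.~Giroux and N.~Goodman, {\it On the stable equivalence of open books in three-manifolds}, Geom. Topol. {\bf 10} (2006), 97--114.

\bibitem{hayden}
K.~Hayden, {\it Legendrian ribbons and strongly quasipositive links in an open book}, arXiv:1710.06036.

\bibitem{i}
M.~Ishikawa, {\it Tangent circle bundles admit positive open book decompositions along arbitrary links}, Topology {\bf 43} (2004), 215--232.

\bibitem{ishikawa}
M.~Ishikawa, {\it Stein fillable $3$-manifolds admit positive open book decompositions along arbitrary links}, arXiv:math/0402290.

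\bibitem{kk}
C.~Kearton and V.~Kurlin, {\it All $2$-dimensional links in $4$-space live inside a universal $3$-dimensional polyhedron}, arXiv:0801.3647.

\bibitem{lp}
A.~Loi and R.~Piergallini, {\it Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. {\bf 143} (2001), 325--348.

\bibitem{rudolph}
L.~Rudolph, {\it Hopf plumbing, arborescent Seifert surfaces, baskets, espaliers, and homogeneous braids}, Topology Appl. {\bf 116} (2001), 255--277.

\bibitem{stallings}
J.R.~Stallings, {\it Constructions of fibred knots and links}, Proc. Sympos. Pure Math. {\bf 32}, Part~2, Amer. Math. Soc., 1978, 55--60.

\end{thebibliography}

\end{document}
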